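\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The One-Round Manhattan Voronoi Game:\\ A Short Proof from One Corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the One-Round Manhattan Voronoi Game, White and then Black choose $n$ points each in a $1\times\rho$ rectangle, $\rho\geq 1$, and compete for area under the Manhattan metric. Byrne, Fekete, Kalcsics, and Kleist proved that White wins if $\rho\geq n$, with the $1\times n$ grid as the only winning placement, and that Black wins otherwise. We give a short, self-contained proof of this theorem. Its core is one linear inequality, obtained from the triangle inequality and applied at one corner of the rectangle. The proof needs neither a classification of bisectors nor an analysis of square grids.

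\medskip\noindent
\textbf{Keywords:} Voronoi game, competitive location, Manhattan distances, short proofs.
\end{abstract}

\section{Introduction}

A good site for a facility is one that is close to many customers. When a competitor gets to respond, the site must also leave no profitable opening nearby. Voronoi games turn this requirement into geometry: customers are spread uniformly over a region, and each of them visits the nearest facility.

We consider the \emph{One-Round Voronoi Game} in a rectangle $R$ of height $1$ and width $\rho\geq1$, with Manhattan distances. \emph{White} chooses $n$ points of $R$; having seen them, \emph{Black} chooses $n$ other points. A point of $R$ belongs to the player who has a strictly closer facility, and the player with the larger area wins. Points at equal distance from both players are \emph{neutral}; in this metric they may cover a positive area.

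Byrne, Fekete, Kalcsics, and Kleist~\cite{BFKK} solved this game: White wins for $\rho\geq n$, and only by playing the $1\times n$ grid, while Black wins for $\rho<n$. Their argument for Black has four stages. First, White must give all half cells the same area. Second, following the bisectors octant by octant yields conditions on the horizontal and vertical arms of each cell. Third, for $\rho<n$ these conditions force a square grid, which is reconstructed cell by cell. Fourth, a separate black move defeats square grids.

\medskip\noindent
We prove the full theorem (Theorem~\ref{thm:main}), with the following simplifications.
\begin{itemize}
\item We keep the first stage and replace the other three by a single inequality (Lemma~\ref{lem:step}) and two short applications of it. A black point placed diagonally next to a white point can gain area above the white cell and to its right \emph{at the same time}. Once the two gains are added, the cell in one corner of $R$ forces $\rho\geq n$. Square grids never arise.
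\item We never determine the shape of a bisector, and degenerate bisectors need no perturbation argument. On White's side, one estimate over horizontal lines covers every position of a black point, neutral zones included.
\end{itemize}

\section{Related Work}

We recall the background briefly and then list the ideas that we borrow.

\subsection{Competitive Facility Location}

The subject goes back to Hotelling~\cite{Hot}, who studied two vendors on a segment. Hakimi~\cite{Hak} formulated the problems of a leader and a follower who each open several facilities. For uniform demand and Manhattan distances, Averbakh et al.~\cite{ABKK} showed how to find the best location for one additional facility.

\subsection{The Voronoi Game}

Ahn et al.~\cite{Ahn} introduced the game and analysed it in one dimension. For Euclidean distances, Cheong et al.~\cite{CHLM} proved that Black wins the one-round game in a square when $n$ is large, and Fekete and Meijer~\cite{FM} determined the winner for all rectangles and all $n$. The Manhattan case was settled in~\cite{BFKK}. It also appears in Byrne's thesis, a chapter of which~\cite{Byr} restates the same conditions on arms and goes on to compute Black's best responses to rows and grids. We are not aware of a proof along different lines.

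Several of our ingredients come from this work. Stealing half of a cell, and completing one good black point to a winning set, are ideas found in~\cite{FM} and adapted to Manhattan distances in~\cite{BFKK}; Section~\ref{sec:game} reproves what we need of them. From~\cite{BFKK} we also take the small diagonal move, the comparison of opposite quarters of a corner cell, and the device of crediting Black with half of the neutral area. The cases of Lemma~\ref{lem:step} with only one term on the left correspond to the arm conditions of~\cite{BFKK}. The case with both terms is the new one, and it is what shortens the proof. No result from the literature is used without proof.

\section{Preliminaries}

Let $R=[0,\rho]\times[0,1]$, write $u=(x_u,y_u)$ for points, and let $d$ denote the Manhattan distance. Throughout, $W$ is the set of $n$ white points and
\[
A:=\frac{\area(R)}{2n}=\frac{\rho}{2n}.
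\]
The \emph{$1\times n$ grid} consists of the points $((2i-1)A,\frac12)$, $i=1,\dots,n$. The \emph{cell} of a point $u\in R$, white or not, is
\[
V(u):=\{z\in R\mid d(z,u)<d(z,v)\text{ for all }v\in W\setminus\{u\}\}.
\]
Thus the white cells are pairwise disjoint, and a set $B$ of black points scores the area of $\bigcup_{b\in B}V(b)$. The vertical line through $w\in W$ cuts $V(w)$ into a left and a right \emph{half cell}, and the horizontal line cuts it into a top and a bottom half cell. Together, the two lines cut it into four \emph{quarter cells}.

The \emph{right wedge} of $w$ is the closed set $\{w+(s,t)\mid s\geq|t|\}$. The left, top, and bottom wedges are its rotations about $w$; the four wedges cover the plane. A wedge of $w$ is \emph{occupied} if it contains a white point other than $w$, and \emph{empty} otherwise.

The statements up to Corollary~\ref{cor:centre} hold for rectangles of any dimensions, so we also use them after reflecting $R$ or exchanging the axes.

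\begin{observation}\label{obs}
Let $w\in W$.
\begin{enumerate}
\item Let $u$ be any point and $v=u+(s,t)$. If $s\,(x_z-x_u)\leq0$, then $d(z,v)\geq d(z,u)+|s|-|t|$.
\item If $z\in V(w)$, then $V(w)$ contains the axis-parallel box spanned by $w$ and $z$.
\item If $v\in W\setminus\{w\}$ lies in the right wedge of $w$, then $V(w)$ lies strictly to the left of $v$.
\end{enumerate}
\end{observation}

\begin{proof}
In (i), passing from $u$ to $v$ increases the horizontal distance to $z$ by $|s|$ and decreases the vertical distance by at most $|t|$. In (ii), for $z'$ in the box and $v\in W\setminus\{w\}$ we have $d(z',w)=d(z,w)-d(z,z')<d(z,v)-d(z,z')\leq d(z',v)$. In (iii), part (i) gives $d(z,w)\geq d(z,v)$ whenever $x_z\geq x_v$.
\end{proof}

\section{The One-Round Manhattan Voronoi Game}\label{sec:game}

As in~\cite{BFKK}, we call $W$ \emph{unbeatable} if Black has no winning reply. Black certainly wins by capturing an area greater than $nA=\frac12\area(R)$, and may use fewer than $n$ points for this, as further points do not lower Black's score.

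The basic move is \emph{stealing}. Let $H\subseteq R$ be a region of positive area to the right of $w\in W$, such that $w$ is a nearest white point (not necessarily the only one) of every point of $H$. By Observation~\ref{obs}(i), the black point $w+(\varepsilon,0)$ captures every $z\in H$ with $x_z\geq x_w+\varepsilon$. So one black point captures $H$ up to an arbitrarily small area. The same holds in the other three directions.

\begin{lemma}\label{lem:basic}
If $W$ is unbeatable, then
\begin{enumerate}
\item every half cell has area $A$, and
\item $\area(V(b))\leq A$ for every $b\in R\setminus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $w\in W$. Assign each point of $R$ to a nearest white point, breaking ties by an order of priority in which $w$ comes last. The part assigned to $w$ is then $V(w)$. Cut each of the $n$ parts along the vertical line through its white point. The $2n$ pieces have total area $2nA$. Unless all of them have area $A$, the $n$ largest have total area greater than $nA$, and Black wins by stealing these. The same argument applies to horizontal cuts.

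(ii) For each $w\in W$, the point $b$ lies in some wedge of $w$, and by Observation~\ref{obs}(i), $V(b)$ is disjoint from the half cell of $w$ on the opposite side. By playing $b$ and stealing $n-1$ of these half cells, Black captures an area arbitrarily close to $\area(V(b))+(n-1)A$. This must not exceed $nA$.
\end{proof}

By part (i), the points of an unbeatable set lie in the interior of $R$, and their cells cover $R$ up to a set of area zero.

\section{Properties of Unbeatable Sets}

The following inequality is the heart of the proof.

\begin{lemma}\label{lem:step}
Let $W$ be unbeatable, $w\in W$, and $w+(p,q)\in V(w)$ with $p,q\geq0$. Let $\alpha=1$ if the top wedge of $w$ is occupied and $\beta=1$ if its right wedge is occupied; otherwise, let the respective value be $0$. Then
\[
\alpha p+\beta q\leq\min\{x_w,y_w\}.
\]
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
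\fill[black!12] (0,-1.2) rectangle (0.25,0.25);
\fill[black!45] (2.4,0.25)--(2.65,0.25)--(2.65,1)--(2.35,1.3)--(2.1,1.3)--(2.4,1)--cycle;
\fill[black!45] (0.25,1.8)--(1.6,1.8)--(1.9,1.5)--(1.9,1.75)--(1.6,2.05)--(0.25,2.05)--cycle;
\draw (-1.4,-1.2)--(2.4,-1.2)--(2.4,1)--(1.6,1.8)--(-1.4,1.8)--cycle;
\draw[very thick] (-1.4,2.4)--(-1.4,-1.2)--(3.3,-1.2);
\draw[dashed] (0,-1.2)--(0,1.8);
\draw[<->] (-0.7,-1.2)--node[left]{$h$}(-0.7,0);
\filldraw[fill=white] (0,0) circle (1.8pt) node[left]{$w$};
\fill (0.27,0.25) circle (1.8pt) node[above right]{$b$};
\fill (1.9,1.3) circle (1pt) node[below left]{$(p,q)$};
\node[right] at (0.25,-0.6) {loss $\approx\delta h$};
\node[right] at (2.65,0.65) {gain $\approx\delta q$};
\node[above] at (1,2.05) {gain $\approx\delta p$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:step} for $\alpha=\beta=1$. Relative to the right half cell of $w$, the point $b$ loses one strip and gains two.}
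\label{fig}
\end{figure}

\begin{proof}
Exchanging the axes leaves the left-hand side unchanged, so it suffices to bound it by $h:=y_w$. Since $V(w)$ is open in $R$ and $w$ is an interior point, we may assume $p,q>0$. Move the origin to $w$, so that the bottom side of $R$ is at height $-h$. For small $\delta>0$, we compare the cell of
\[
b:=(\delta+\delta^2,\delta)
\]
with the right half cell $H$ of $w$; see Figure~\ref{fig}.

\emph{Loss.} Let $z=(x,y)\in H$. If $x\geq\delta+\delta^2$, then $d(z,w)-d(z,b)\geq\delta^2$ by Observation~\ref{obs}(i). If $\delta^2\leq x\leq\delta+\delta^2$ and $y\geq\delta$, then $d(z,w)-d(z,b)=2x-\delta^2>0$. In both cases $z\in V(b)$. Hence $H\setminus V(b)$ is covered by the box $[0,\delta+\delta^2]\times[-h,\delta]$ and a vertical strip of width $\delta^2$, so its area is at most $\delta h+O(\delta^2)$.

\emph{Gain.} Let $z_0$ be a point of the closure of $V(w)$ with $z_0\geq b$ in both coordinates. Then $d(z_0,W)=d(z_0,w)>d(z_0,b)+2\delta$, and the triangle inequality shows that
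\begin{equation}\label{eq:ball}
\text{every $z\in R$ with $d(z,z_0)\leq\delta$ lies in $V(b)$.}
\end{equation}
Suppose $\beta=1$. For each $y\in[\delta,q]$, let $z_0$ be the right end of the horizontal section of $V(w)$ at height $y$. By Observation~\ref{obs}(ii), this section contains $(p,y)$, so $z_0\geq b$. By Observation~\ref{obs}(iii), $z_0$ is no further right than a fixed white point, which is interior to $R$. So for small $\delta$, the open horizontal segment of length $\delta$ to the right of $z_0$ lies in $R$, and by~\eqref{eq:ball} it lies in $V(b)\setminus V(w)$. These segments cover an area of $\delta(q-\delta)$, at heights at most $q$.

If $\alpha=1$, the vertical sections over $x\in[\delta+\delta^2,p]$ yield in the same way a part of $V(b)\setminus V(w)$ of area $\delta(p-\delta-\delta^2)$. This part lies at heights greater than $q$, so the two gains are disjoint.

With both parts of Lemma~\ref{lem:basic}, we obtain
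\[
A\geq\area(V(b))\geq A+\delta\,(\alpha p+\beta q-h)-O(\delta^2).
\]
Letting $\delta\to0$ gives $\alpha p+\beta q\leq h$.
\end{proof}

\begin{corollary}\label{cor:centre}
Let $W$ be unbeatable. If the top and bottom wedges of $w\in W$ are empty and its right wedge is occupied, then $y_w=\frac12\leq x_w$.
\end{corollary}

\begin{proof}
Every other white point $w+(s,t)$ has $|s|>|t|$, so by Observation~\ref{obs}(i), $V(w)$ contains the whole vertical chord of $R$ through $w$. Lemma~\ref{lem:step}, applied to the upper end of the chord, gives $1-y_w\leq\min\{x_w,y_w\}$. Its mirror image, applied to the lower end, gives $y_w\leq1-y_w$.
\end{proof}

This is enough to determine all candidates for unbeatable sets.

\begin{lemma}\label{lem:row}
If $W$ is unbeatable, then $\rho\geq n$ and $W$ is the $1\times n$ grid.
\end{lemma}

\begin{proof}
For $n=1$, Lemma~\ref{lem:basic}(i) puts the white point at the centre of $R$. So let $n\geq2$.

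\emph{Step 1: $A\geq\frac12$, that is, $\rho\geq n$.}
Let $w\in W$ minimize $x_w+y_w$. Then $w$ is a nearest white point for every point of the box $[0,x_w]\times[0,y_w]$. The minimizer is unique, since the boxes of two minimizers would share a positive area that belongs to no cell. Consequently, the left and bottom wedges of $w$ are empty, and the box is its bottom left quarter cell. As the top and left half cells have equal area, the top right quarter cell has area $x_wy_w$ as well.

If the top and right wedges were both occupied, Lemma~\ref{lem:step} would confine this quarter cell to a triangle of area $\frac12\min\{x_w,y_w\}^2<x_wy_w$. So exactly one of them is occupied. If it is the right wedge, then $x_w\geq\frac12$ by Corollary~\ref{cor:centre}. Moreover, all other white points $w+(s,t)$ have $s>|t|$, so by Observation~\ref{obs}(i) the left half cell is $[0,x_w]\times[0,1]$. Thus $A=x_w\geq\frac12$. If it is the top wedge, the same argument with the axes exchanged gives $y_w\geq\rho/2$ and $A=\rho\,y_w\geq\rho^2/2\geq\frac12$.

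\emph{Step 2: $W$ is the grid.}
Now let $w\in W$ be arbitrary, and suppose that another white point $v$ lies in its top wedge. If $w+(p,q)$ is in the right half cell of $w$, then $w+(p,0)\in V(w)$ by Observation~\ref{obs}(ii), and Lemma~\ref{lem:step} gives $p\leq y_w$. Since $R$ has height $1$, it follows that $A\leq y_w$. As $w$ lies in the bottom wedge of $v$, the mirrored argument gives $A\leq1-y_v$. Hence $2A\leq1-(y_v-y_w)<1$, contradicting Step~1.

So all top and bottom wedges are empty. By Corollary~\ref{cor:centre} or its mirror image, every white point has height $\frac12$. The half cells to the left and right are therefore rectangles of height $1$ and width $A$, which means that $W$ is the $1\times n$ grid.
\end{proof}

We can now prove the theorem of~\cite{BFKK}.

\begin{theorem}\label{thm:main}
Consider the One-Round Manhattan Voronoi Game with $n$ points per player in a $1\times\rho$ rectangle, $\rho\geq1$. If $\rho<n$, then Black has a winning strategy. If $\rho\geq n$, then White wins by playing the $1\times n$ grid, and every other placement loses.
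\end{theorem}

\begin{proof}
By Lemma~\ref{lem:row}, it remains to show that the grid wins if $A\geq\frac12$. Extend $R$ to an infinite horizontal strip and continue $W$ periodically; inside $R$, this does not change the distance to $W$. For a black point $b$, give a point $z$ of the strip the weight $1$ if $d(z,b)<d(z,W)$, the weight $\frac12$ if $d(z,b)=d(z,W)$, and the weight $0$ otherwise. Let $\mu(b)$ be the integral of this weight.

\begin{claim}\label{clm}
If $b$ has distance $y$ from the centre line of the strip, then $\mu(b)\leq A-y^2/2$.
\end{claim}

\begin{claimproof}
Move the origin to a white point nearest to $b$ and reflect, so that $b=(x,y)\neq(0,0)$ with $0\leq x\leq A$ and $0\leq y\leq\frac12$. For $z=(\xi,\eta)$ we have $d(z,b)-d(z,W)=\psi(\xi)-k(\eta)$, where
\[
\psi(\xi):=|\xi-x|-\operatorname{dist}(\xi,2A\mathbb Z),\qquad k(\eta):=|\eta|-|\eta-y|.
\]
Here $|k(\eta)|\leq y$, and $k(\eta)\leq|\eta|<A$ in the interior of the strip. For $|\xi|\geq2A$ we have $\psi(\xi)\geq2A-x\geq A$. On $[-2A,2A]$, the function $\psi$ interpolates linearly between the values
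\[
\begin{array}{c|cccccc}
\xi&-2A&-A&0&x&A&2A\\\hline
\psi(\xi)&2A+x&x&x&-x&-x&2A-x
\end{array}
\]
with slopes $0$ and $\pm2$. So the horizontal line at height $\eta$ carries the total weight $\varphi(k(\eta))$, where
\[
\varphi(k)=\begin{cases}0&\text{if }k<-x,\\ A+k&\text{if }|k|<x,\\ 2A+k&\text{if }x<k<A,\end{cases}
\]
and $\varphi$ takes the mean of its one-sided limits at $k=\pm x$. Let $\theta$ be $0$, $\frac12$, or $1$ according to whether $y<x$, $y=x$, or $y>x$. Then
\[
\varphi(-y)=(1-\theta)(A-y),\qquad \varphi(k)+\varphi(-k)\leq2A+\theta y\quad\text{for }|k|\leq y,\ |k|<A.
\]
Pair the lines with $y-\frac12<\eta<\frac12$ by the reflection $\eta\mapsto y-\eta$, which changes the sign of $k$. The remaining lines form a band of height $y$ in which $k=-y$. Therefore
\begin{align*}
\mu(b)&\leq(1-y)\bigl(A+\tfrac{\theta y}{2}\bigr)+y\,(1-\theta)(A-y)\\
&=A-\theta y\bigl(A-\tfrac12\bigr)-\bigl(1-\tfrac\theta2\bigr)y^2\;\leq\;A-\tfrac{y^2}{2}.\qedhere
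\end{align*}
\end{claimproof}

Suppose that Black achieves at least a draw with a set $B$. Then Black's score plus half of the neutral area is at least $nA$. This quantity is at most $\sum_{b\in B}\mu(b)$, so by Claim~\ref{clm} all black points lie on the centre line, and the neutral area is zero. In the coordinates used above, each black point now captures the part of the strip with $x/2<\xi<A+x/2$. This is a rectangle of area $A$ whose interior contains the midpoint $(A,0)$ of two consecutive points of the periodic grid. For Black to score $nA$, these $n$ rectangles must be disjoint and lie in $R$. But the interior of $R$ contains only $n-1$ such midpoints. Hence White wins.
\end{proof}

\section{Open Problems}

Lemma~\ref{lem:step} is a first-order statement, so it identifies the winner but gives no uniform bound on the margin. Does a version with a finite step yield a good lower bound on Black's margin in terms of $n$ and $\rho$?

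The higher-dimensional and multi-round games were left open in~\cite{BFKK}. Stealing, Observation~\ref{obs}, and the estimate~\eqref{eq:ball} do not depend on a description of planar bisectors. It would be interesting to know whether a corner cell also decides the one-round game in boxes of higher dimension.

\end{document}
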